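\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{condition}{Condition}[section]

\begin{document}

\centerline{\bf \Large A short proof of the oracle rates}

\centerline{\bf \Large for a smooth and a rough additive component}

\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf Abstract} Van de Geer and Muro showed that in a two-component additive
regression model, penalized least squares estimates each component at the rate
that belongs to its own smoothness. We give a short proof of this theorem.
After an orthogonalizing change of variables, one convexity argument yields both
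rates at once. All random terms are covered by one lemma, which rests on
symmetrization and Dudley's inequality. The original proof uses a bound on the
entropy constant of the rough class that is missing from the original statement.
Our theorem holds with or without this bound, at the price of one explicit term
when it fails, and we show that the fast rate can then be lost.

\section{Introduction}\label{introduction.section}

It has been known since \cite{stone} that an additive regression function can be
estimated at a one-dimensional rate. If the components differ in smoothness, one
may hope for more, namely that the rough component does not slow down the
estimation of the smooth one. \cite{vdGM} established this for penalized least
squares. The purpose of this note is to give a simpler proof of their result.

The data are i.i.d.\ triples $(X_i,Z_i,Y_i)$ with
$$ Y_i = f^0(X_i)+g^0(Z_i)+\epsilon_i , \quad i=1,\ldots,n , $$
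where the noise has mean zero. The unknown $f^0$ and $g^0$ lie in linear spaces
${\cal F}$ and ${\cal G}$ of square integrable functions, which carry semi-norms
$I$ and $J$. Let $\|\cdot\|_n$ be the empirical $L_2$-norm. Given $1\le q\le 2$
and $\lambda,\mu>0$, the estimator $(\hat f,\hat g)$ is any minimizer over
${\cal F}\times{\cal G}$ of
\begin{equation}\label{criterion.equation}
\|Y-f-g\|_n^2+\lambda^2I^2(f)+\mu^2J^q(g) .
\end{equation}

The proof in \cite{vdGM} has two stages. The first gives the slow rate for both
components, and the second improves the rate for $\hat f$. Each stage has its own
localization. Together they require eight uniform bounds for empirical norms,
inner products and noise terms, based on \cite{vdG14} and \cite{guedon}.

We localize only once. In suitable coordinates the criterion splits, on a product
of two balls of different sizes, into a part for each component and an error
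that is small even at the finer scale. We compare the estimator with a point
that is nearly optimal in the rough coordinate, and convexity then keeps it inside
both balls. No preliminary rate is needed. We also keep the quadratic, cross and
noise terms together. This leaves two empirical processes of the same form, and
a process of this form bounds its own empirical radius. Neither the results just
cited nor a contraction or Talagrand-type concentration inequality is used.

Several ingredients are borrowed. The decomposition of $f$ into its conditional
expectation given $Z$ and a remainder, and its use in controlling the penalty $J$,
come from \cite{vdGM}, who also localize by convexity. For that device see also
\cite{hjort}. Splitting a criterion into parts of different orders is the theme
of \cite{radchenko}. Bounding a quadratic process in terms of itself goes back to
\cite{rudelson}, and we do this with high moments as in
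\citet[Section 4]{dirksen}. The closest relative of our Lemma \ref{process.lemma}
is Theorem 3.1 of \cite{vdG14}.

Among related work, \cite{yu} extend the proof by stages to a model with an extra
high-dimensional linear part. \cite{wahl} obtains oracle bounds by Hilbert space
geometry for a different estimator, built from two least squares projections.

\subsection{Organization of the paper}
Section \ref{conditions.section} lists the conditions. Section \ref{main.section}
states the rates in Theorem \ref{main.theorem} and compares them with the original
formulation. Section \ref{proofs.section} has the proofs. Numbered items of
\cite{vdGM}, and our comments on them, refer to the arXiv version of May 2014.

\section{Conditions}\label{conditions.section}

The five conditions below are those of \cite{vdGM}. We write $P$ for the law of an
observation, $P_n$ for the empirical measure and $\|\cdot\|$ for the norm of
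$L_2(P)$. As is customary, suprema are taken to be measurable. Put
$$ {\cal F}(R,M):=\{f\in{\cal F}:\ \|f\|\le R,\ I(f)\le M\} , $$
and define ${\cal G}(R,M)$ in the same way with $J$.

For a class ${\cal A}$ of functions of the input variables, let
${\cal H}_\infty(y,{\cal A})$ be the logarithm of the least number of
$\|\cdot\|_\infty$-balls of radius $y$ that cover ${\cal A}$. The centres may be any
measurable functions. Let ${\cal H}_n(y,{\cal A})$ be the same quantity for the
maximum norm over $n$ points of the support, maximized over the choice of these
points. The entropy integrals are
$$ {\cal J}_\infty(w,{\cal A}):=\int_0^w\sqrt{{\cal H}_\infty(y,{\cal A})}\,dy,\qquad
{\cal J}_n(w,{\cal A}):=\int_0^w\sqrt{{\cal H}_n(y,{\cal A})}\,dy . $$
Exponents $0<\alpha<\beta<1$ express that ${\cal F}$ is the smoother class.

\begin{condition}\label{entropy.condition}
There are $A_I,A_J\ge1$ such that for all $R\le M$ and $w>0$,
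$$ {\cal J}_\infty(w,{\cal F}(R,M))\le A_IM^\alpha w^{1-\alpha},\qquad
{\cal J}_n(w,{\cal G}(R,M))\le A_JM^\beta w^{1-\beta}. $$
\end{condition}

\begin{condition}\label{supnorm.condition}
There is a $B\ge1$ such that, whenever $BR\le M$, all functions in ${\cal F}(R,M)$
and ${\cal G}(R,M)$ have supremum norm at most $M$.
\end{condition}

Let $\|\xi\|_\Psi:=\inf\{K>0:\ \EE\exp[\xi^2/K^2]<2\}$ be the sub-Gaussian norm.

\begin{condition}\label{noise.condition}
The noise is independent of the inputs, and $\|\epsilon_1\|_\Psi\le K_\epsilon$
with $K_\epsilon\ge1$.
\end{condition}

The pair $(X_1,Z_1)$ has a density $p$, with marginals $p_1$ and $p_2$, relative to a
product measure $\nu=\nu_1\times\nu_2$.

\begin{condition}\label{incoherence.condition}
One has
$$ \gamma^2:=\int\Bigl(\frac{p}{p_1p_2}-1\Bigr)^2p_1p_2\,d\nu<1 . $$
\end{condition}

Using a fixed version of the conditional law of $X_1$ given $Z_1$, set
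$$ f_{\rm P}(z):=\EE(f(X_1)\mid Z_1=z),\qquad f_{\rm A}(x,z):=f(x)-f_{\rm P}(z). $$

\begin{condition}\label{Gamma.condition}
There is a $\Gamma$ such that every $f\in{\cal F}$ has $f_{\rm P}\in{\cal G}$ and
$J(f_{\rm P})\le\Gamma\|f\|$.
\end{condition}

Throughout, the components are identified by the convention
$$ \EE f(X_1)=0,\quad f\in{\cal F}. $$
In \cite{vdGM} it enters through Lemmas 5.1 and 5.2. Some such convention is
unavoidable: if both spaces contain the constants and both semi-norms vanish on
them, any constant can be moved from $\hat g$ to $\hat f$. In that case the results
apply to the centred versions of $f^0$ and $\hat f$.

\section{Main result}\label{main.section}

As in \cite{vdGM}, errors are measured by
$$ \tau_R(f,g):=\|f+g\|+\lambda I(f)+(\mu/R)^{\frac{2-q}{q}}\mu J(g),\qquad
\tau_I^2(f):=\|f\|^2+\lambda^2I^2(f). $$

\begin{theorem}\label{main.theorem}
Let Conditions \ref{entropy.condition}--\ref{Gamma.condition} hold, and let
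$0<\delta<1$ satisfy
\begin{equation}\label{growth.equation}
\max\{A_I^2,A_J^2\}/n\le n^{-\delta},\qquad
(A_I^2/n)^{\frac1{1+\alpha}}\le(A_J^2/n)^{\frac1{1+\beta}}n^{-\delta}.
\end{equation}
There are a universal constant $c$, constants $c_1$, $c_2$ determined by $\gamma$,
$\Gamma$, $K_\epsilon$, $I(f^0)$, $J(g^0)$, and a constant $c_0$ determined by these
and $\beta$, $\delta$, $B$, with the following property. If $n\ge c_0$ and
\begin{equation}\label{tuning.equation}
\sqrt n\lambda^{1+\alpha}=c_1A_I,\qquad \sqrt n\mu^{1+\beta}=c_1A_J,
\end{equation}
then with $R:=c_2\mu$ and $R_I:=c_2\max\{\lambda,A_J/\sqrt n\}$,
$$ \PP\Bigl(\tau_R(\hat f-f^0,\hat g-g^0)\le R,\ \tau_I(\hat f-f^0)\le R_I\Bigr)
\ge1-6\exp[-n\lambda^2/c]. $$
In particular $R_I=c_2\lambda$ if $A_J\le\sqrt n\lambda$, which is the case whenever
$A_J\le n^{\alpha/(2+2\alpha)}$.
\end{theorem}

If $A_J$ is a fixed number or a power of $\log n$, this is the conclusion of
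Theorem 3.1 of \cite{vdGM} for all large $n$. After enlarging $c_2$, the same is true
whenever $A_J={\cal O}(\sqrt n\lambda)$.

The original statement has $R_I=c_2\lambda$ for all $A_J$ allowed by
(\ref{growth.equation}). Its proof, however, requires $R_I$ to exceed a multiple of
$A_J/\sqrt n$ (see Lemma 5.7 and Subsection 5.7 there), and this does not follow from
(\ref{growth.equation}). So Theorem \ref{main.theorem} covers every case that the
original proof covers. Outside this range the statement with $R_I=c_2\lambda$ is false.

\begin{theorem}\label{necessary.theorem}
Fix $\alpha$, $\beta$, $q$, $\delta$ and $c_1>0$. Let $A_I,A_J\ge1$ depend on $n$ and
satisfy (\ref{growth.equation}), and let $\lambda$, $\mu$ be given by
(\ref{tuning.equation}). Suppose that $A_J/(\sqrt n\lambda)\to\infty$. Then there are
models, one for each large $n$, which satisfy Conditions
\ref{entropy.condition}--\ref{Gamma.condition} and for which
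$$ \|\hat f-f^0\|/\lambda\to\infty\quad\mbox{in probability}. $$
In these models $B=\Gamma=K_\epsilon=1$, $\gamma^2=1/2$, $J(g^0)=2$, and $I(f^0)$
depends on $\alpha$ only.
\end{theorem}

For instance, $A_I=1$ and $A_J=n^{1/4}$ meet these hypotheses for all $\alpha<\beta$
and all $c_1$, if $\delta$ is small. The standard applications are not affected.

\begin{example}
In the examples of \cite{vdGM}, $I$ is the Sobolev semi-norm of order $k$ on $[0,1]$,
so that $\alpha=1/(2k)$ and $A_I$ is fixed. The semi-norm $J$ is either Sobolev of
order $m<k$, with $\beta=1/(2m)$ and $A_J$ fixed, or total variation, with $k>1$,
$\beta=1/2$ and $A_J\asymp\sqrt{\log n}$. In both cases Theorem \ref{main.theorem}
gives the rate $n^{-k/(2k+1)}$ for $\hat f$. The rate for $\hat g$ is $n^{-m/(2m+1)}$
in the first case and $(\log n/n)^{1/3}$ in the second.
\end{example}

\section{Proofs}\label{proofs.section}

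Subsection \ref{preliminaries.section} fixes the constants. In Subsection
\ref{joint.section} we bound both components on an event ${\cal T}$, by a
deterministic argument. Subsection \ref{empirical.section} proves the one
probability inequality we need, and Subsection \ref{T.section} applies it to
${\cal T}$. Theorem \ref{main.theorem} is read off in Subsection
\ref{finish.section}. The last subsection, which the others do not use, contains the
construction for Theorem \ref{necessary.theorem}.

\subsection{Preliminaries}\label{preliminaries.section}

By the properties of conditional expectation, the map $f\mapsto f_{\rm A}$ is linear,
$\|f_{\rm A}\|_\infty\le2\|f\|_\infty$, and $f_{\rm A}$ is orthogonal in $L_2(P)$ to all
functions of $z$. Let $\kappa:=(1-\gamma^2)^{-1/2}$.

\begin{lemma}\label{anti.lemma}
Every $f\in{\cal F}$ satisfies $\|f\|\le\kappa\|f_{\rm A}\|$.
\end{lemma}

{\bf Proof.} As $f$ is centred, $f_{\rm P}=\int f\,(p/(p_1p_2)-1)\,p_1\,d\nu_1$.
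Apply the Cauchy--Schwarz inequality and integrate against $p_2$ to get
$\|f_{\rm P}\|^2\le\gamma^2\|f\|^2$. Now use
$\|f_{\rm A}\|^2=\|f\|^2-\|f_{\rm P}\|^2$. \hfill$\Box$

Let $\eta\le1/25$ be the universal constant of Lemma \ref{process.lemma} below. We take
$$ L:=\max\{2/\eta,\ K_\epsilon,\ \Gamma,\ I(f^0),\ 4J(g^0)\},\qquad
c_1:=L^3,\qquad c_2:=\kappa L^3,\qquad c:=4/\eta^2, $$
and work with the two radii
$$ r:=L^3\max\{\lambda,A_J/\sqrt n\}=\max\{L^3\lambda,\mu^{1+\beta}\},\qquad s:=L\mu. $$
By (\ref{growth.equation}) and (\ref{tuning.equation}),
$\mu^{1+\beta}\le c_1n^{-\delta/2}$ and $\lambda^2/\mu^2\le c_1n^{-\delta}$. Moreover
$r/s\le\max\{L^2\lambda/\mu,\mu^\beta\}$ and $\mu^2/r\le\mu^{1-\beta}$. Hence there is a
$c_0$, depending only on $\beta$, $\gamma$, $\delta$, $B$ and $L$, such that for $n\ge c_0$
\begin{equation}\label{large.equation}
L\lambda\le\mu,\qquad B\kappa\mu\le1,\qquad 2r\le s,\qquad 16L^3\kappa\mu^2\le r .
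\end{equation}
We assume $n\ge c_0$ up to the end of Subsection \ref{finish.section}.

\subsection{A joint bound for the two components}\label{joint.section}

We pass to the coordinates
$$ u:=f-f^0,\qquad v:=g-g^0+u_{\rm P}. $$
This is an affine bijection of ${\cal F}\times{\cal G}$, and
$f+g-f^0-g^0=u_{\rm A}+v$. The criterion (\ref{criterion.equation}) becomes the convex
function
$$ Q(u,v):=\|\epsilon-u_{\rm A}-v\|_n^2+\lambda^2I^2(f^0+u)+\mu^2J^q(g^0+v-u_{\rm P}), $$
and the estimator becomes a minimizer $(\hat u,\hat v)$ of $Q$. With
$\tau_{\rm A}^2(u):=\|u_{\rm A}\|^2+\lambda^2I^2(u)$, the two balls are
$$ {\cal U}:=\{u\in{\cal F}:\ \tau_{\rm A}(u)\le r\},\qquad {\cal V}:={\cal G}(s,L^2). $$
Let ${\cal T}$ be the event on which both
\begin{align}
\sup_{u\in{\cal U},\,v\in{\cal V}}\bigl|(P_n-P)\,u_{\rm A}(u_{\rm A}+2v-2\epsilon)\bigr|
&\le r^2/8, \label{T1.equation}\\
\sup_{v\in{\cal V}}\bigl|(P_n-P)\,v(v-2\epsilon)\bigr|&\le s^2/8. \label{T2.equation}
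\end{align}

\begin{lemma}\label{joint.lemma}
On ${\cal T}$ we have $\hat u\in{\cal U}$ and $\hat v\in{\cal V}$.
\end{lemma}

{\bf Proof.} {\it The smooth coordinate.} Let $(u,v)\in{\cal U}\times{\cal V}$. We bound
the three terms of $Q(u,v)-Q(0,v)$ from below. Since $u_{\rm A}$ is orthogonal to $v$ and
to $\epsilon$, (\ref{T1.equation}) shows that the loss contributes
$$ P_nu_{\rm A}(u_{\rm A}+2v-2\epsilon)\ge\|u_{\rm A}\|^2-r^2/8 . $$
Since $I(f^0+u)\ge|I(u)-I(f^0)|$ and $\lambda I(f^0)\le r/L^2$, the first penalty
contributes at least
$$ \lambda^2I^2(u)-2\lambda^2I(u)I(f^0)\ge\lambda^2I^2(u)-r^2/8 . $$
The convex function $x\mapsto x^q$ has slope at most $4L^2$ at $x=J(g^0+v)\le2L^2$. Also
$J(u_{\rm P})\le L\kappa r$, by Condition \ref{Gamma.condition} and Lemma
\ref{anti.lemma}. So by (\ref{large.equation}) the second penalty contributes at least
$-4L^3\kappa\mu^2r\ge-r^2/4$. In total,
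\begin{equation}\label{smooth.equation}
Q(u,v)\ge Q(0,v)+\tau_{\rm A}^2(u)-r^2/2 .
\end{equation}

{\it The rough coordinate.} Let $v\in{\cal V}$ have $\|v\|=s$ or $J(v)=L^2$. In the
second case $J(g^0+v)\ge L^2/2\ge1$, so in both cases
$\|v\|^2+\mu^2J^q(g^0+v)\ge s^2/2$. Also $\mu^2J^q(g^0)\le\mu^2(L/4)^2=s^2/16$. By
(\ref{T2.equation}) and $2r\le s$,
\begin{equation}\label{rough.equation}
Q(0,v)-Q(0,0)\ge s^2/2-s^2/16-s^2/8\ge r^2 .
\end{equation}

{\it Convexity.} The set ${\cal U}\times{\cal V}$ is the unit ball of the semi-norm
$$ \Delta(u,v):=\max\{\tau_{\rm A}(u)/r,\ \|v\|/s,\ J(v)/L^2\}. $$
Put $Q_*:=\inf_{v\in{\cal V}}Q(0,v)$, so that $0\le Q_*\le Q(0,0)$. Then
$$ Q(u,v)\ge Q_*+r^2/2\quad\mbox{whenever }\Delta(u,v)=1 . $$
This follows from (\ref{smooth.equation}) if $\tau_{\rm A}(u)=r$, and from
(\ref{smooth.equation}) and (\ref{rough.equation}) otherwise. Pick $v_*\in{\cal V}$ with
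$Q(0,v_*)<Q_*+r^2/2$. On the segment from $(0,v_*)$ to the minimizer $(\hat u,\hat v)$,
convexity gives $Q\le Q(0,v_*)$, and so $\Delta\ne1$. But $\Delta$ is continuous along
the segment and $\Delta(0,v_*)\le1$. Therefore $\Delta(\hat u,\hat v)<1$. \hfill$\Box$

\subsection{An empirical process inequality}\label{empirical.section}

We use three standard facts. Here $t\ge1$, $\|\xi\|_{L_t}:=(\EE|\xi|^t)^{1/t}$, and
$\lesssim$ denotes an inequality up to a universal factor.

\begin{itemize}
\item[(a)] {\it Symmetrization} \citep[Lemma 2.3.1]{vdVW}. Let
$\sigma_1,\ldots,\sigma_n$ be independent symmetric signs, independent of the data. For a
class of integrable functions $h$, with values $h_i$ at the observations,
$$ \Bigl\|\sup_h|(P_n-P)h|\Bigr\|_{L_t}\le
2\Bigl\|\sup_h\Bigl|\frac1n\sum_{i=1}^n\sigma_ih_i\Bigr|\Bigr\|_{L_t}. $$
\item[(b)] {\it Sub-Gaussian sums} \citep[Proposition 2.6.1]{vershynin}. Independent
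centred variables satisfy $\|\sum_i\xi_i\|_\Psi^2\lesssim\sum_i\|\xi_i\|_\Psi^2$.
\item[(c)] {\it Dudley's inequality for moments} (see \citealp[Theorem 3.2]{dirksen},
with the entropy bound in Section 2 there). Let $(\Theta,d)$ be a semi-metric space with
entropy ${\cal H}(\cdot)$, all of whose points are within distance $D$ of $\theta_0$. If
$G_{\theta_0}=0$ and $\|G_\theta-G_{\theta'}\|_\Psi\lesssim d(\theta,\theta')$ for all
$\theta,\theta'$, then
$$ \Bigl\|\sup_{\theta}|G_\theta|\Bigr\|_{L_t}\lesssim
\int_0^D\sqrt{{\cal H}(y)}\,dy+D\sqrt t . $$
Allowing the centres of the covering balls to lie in a larger space costs at most a
factor $2$.
\end{itemize}

\begin{lemma}\label{process.lemma}
There is a universal constant $0<\eta\le1/25$ for which the following holds. Let
$\rho>0$ and $K\ge K_\epsilon$. Let ${\cal A}=-{\cal A}$ and ${\cal B}$ be classes of
functions of $(x,z)$ that contain $0$ and are uniformly bounded by $K$. Suppose that
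$\|a\|\le\rho$ for all $a\in{\cal A}$ and that
\begin{equation}\label{complexity.equation}
K{\cal J}_n(\rho,{\cal A})+\rho\,{\cal J}_n(K,{\cal B})\le\eta\sqrt n\rho^2 .
\end{equation}
Then $S:=\sup_{a\in{\cal A},\,b\in{\cal B}}|(P_n-P)\,a(a+2b-2\epsilon)|$ satisfies
$$ \PP(S>\rho^2/8)\le3\exp[-\eta^2n\rho^2/K^2]. $$
\end{lemma}

{\bf Proof.} Put $t:=\eta^2n\rho^2/K^2$. We may assume $t\ge1$, as the claim is trivial
otherwise. Write $h^{a,b}:=a(a+2b-2\epsilon)$ and
$\hat\rho:=\max\{\rho,\sup_{a\in{\cal A}}\|a\|_n\}$. Because $a^2$ is the average of
$h^{a,0}$ and $h^{-a,0}$,
\begin{equation}\label{self.equation}
\hat\rho^2\le\rho^2+S .
\end{equation}

Condition on the inputs, which fixes $\hat\rho$, and consider
$G_{a,b}:=n^{-1/2}\sum_i\sigma_ih_i^{a,b}$. We have
$$ h^{a,b}-h^{a',b'}=(a-a')(a+a'+2b-2\epsilon)+2a'(b-b'). $$
At the $i$-th observation this has conditional $\Psi$-norm
$\lesssim K|a_i-a_i'|+|a_i'|\,|b_i-b_i'|$. By (b),
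$$ \|G_{a,b}-G_{a',b'}\|_\Psi\lesssim
\max\Bigl\{K\|a-a'\|_n,\ \hat\rho\max_i|b_i-b_i'|\Bigr\}. $$
In the semi-metric on the right, ${\cal A}\times{\cal B}$ lies within $D:=K\hat\rho$ of
$(0,0)$, and its entropy at radius $y$ is at most
${\cal H}_n(y/K,{\cal A})+{\cal H}_n(y/\hat\rho,{\cal B})$. Since
${\cal J}_n(w,{\cal A})/w$ is non-increasing in $w$, (\ref{complexity.equation}) bounds the
integral in (c) by
$$ K{\cal J}_n(\hat\rho,{\cal A})+\hat\rho\,{\cal J}_n(K,{\cal B})
\le\eta\sqrt n\,\rho\hat\rho . $$
The term $D\sqrt t$ also equals $\eta\sqrt n\,\rho\hat\rho$. So the conditional $L_t$-norm
of $\sup|G_{a,b}|$ is $\lesssim\eta\sqrt n\,\hat\rho^2$.

Integrate over the inputs and use (a) and (\ref{self.equation}). For a universal
$C_1\ge1$, not depending on $\eta$, this gives
$$ \|S\|_{L_t}\le C_1\eta\,\|\hat\rho^2\|_{L_t}\le C_1\eta\,(\rho^2+\|S\|_{L_t}). $$
The left side is finite, as $S\le6K^2+2KP_n|\epsilon|$. With $\eta:=1/(25C_1)$ we get
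$\|S\|_{L_t}\le\rho^2/24$. By Markov's inequality,
$\PP(S>\rho^2/8)\le3^{-t}\le\exp[-t]$. \hfill$\Box$

\subsection{Application to ${\cal T}$}\label{T.section}

\begin{lemma}\label{T.lemma}
We have $\PP({\cal T})\ge1-6\exp[-n\lambda^2/c]$.
\end{lemma}

{\bf Proof.} By Lemma \ref{anti.lemma}, ${\cal U}\subset{\cal F}(\kappa r,r/\lambda)$. By
(\ref{large.equation}), $B\kappa r\le r/\lambda$ and $Bs\le L^2$. So Condition
\ref{entropy.condition} applies to both balls, and by Condition \ref{supnorm.condition}
the functions in ${\cal U}$ are bounded by $r/\lambda$ and those in ${\cal V}$ by $L^2$.

For (\ref{T1.equation}), use Lemma \ref{process.lemma} with
$$ {\cal A}=\{u_{\rm A}:\ u\in{\cal U}\},\qquad{\cal B}={\cal V},\qquad
\rho=r,\qquad K=2r/\lambda\ge2L^3 . $$
The map $u\mapsto u_{\rm A}$ at most doubles distances in supremum norm, so
$$ {\cal J}_n(r,{\cal A})\le2{\cal J}_\infty(r,{\cal U})\le2A_Ir\lambda^{-\alpha}. $$
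The entropy of ${\cal V}$ vanishes at radii above $L^2$, so
${\cal J}_n(K,{\cal V})={\cal J}_n(L^2,{\cal V})\le A_JL^2$. By (\ref{tuning.equation})
and the definition of $r$, the left side of (\ref{complexity.equation}) is at most
$$ \frac{4A_Ir^2}{\lambda^{1+\alpha}}+A_JL^2r\le
\Bigl(\frac4{L^3}+\frac1L\Bigr)\sqrt nr^2\le\eta\sqrt nr^2 . $$
Thus (\ref{T1.equation}) fails with probability at most $3\exp[-\eta^2n\lambda^2/4]$.

For (\ref{T2.equation}), take ${\cal A}={\cal V}$, ${\cal B}=\{0\}$, $\rho=s$ and $K=L^2$.
The left side of (\ref{complexity.equation}) is now at most
$$ A_JL^{2+2\beta}s^{1-\beta}=A_J(L/\mu)^{1+\beta}s^2=L^{\beta-2}\sqrt ns^2
\le\eta\sqrt ns^2 . $$
Thus (\ref{T2.equation}) fails with probability at most
$3\exp[-\eta^2n\mu^2/L^2]\le3\exp[-\eta^2n\lambda^2]$. \hfill$\Box$

\subsection{Completing the proof of Theorem \ref{main.theorem}}\label{finish.section}

By Lemmas \ref{joint.lemma} and \ref{T.lemma}, we have $\hat u\in{\cal U}$ and
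$\hat v\in{\cal V}$ with the stated probability. In that case Lemma \ref{anti.lemma} gives
$$ \tau_I(\hat f-f^0)\le\kappa\tau_{\rm A}(\hat u)\le\kappa r=R_I . $$
Furthermore $\hat g-g^0=\hat v-\hat u_{\rm P}$ and $\mu\le R$. Using
(\ref{large.equation}) we conclude that
\begin{align*}
\tau_R(\hat f-f^0,\hat g-g^0)
&\le\|\hat u_{\rm A}\|+\lambda I(\hat u)+\|\hat v\|+\mu J(\hat v)+\mu J(\hat u_{\rm P})\\
&\le2r+s+L^2\mu+L\kappa\mu r\ \le\ (2L+2L^2)\mu\ \le\ R .
\end{align*}
\hfill$\Box$

\subsection{Proof of Theorem \ref{necessary.theorem}}\label{necessary.section}

We let $f^0$ be non-zero at so few observations that $g$ can fit nearly all of them
without raising its penalty.

{\it The model.} A cube $[-M,M]^k$ is covered by $\lceil M/y\rceil^k$ balls of radius $y$
in maximum norm, and $\log\lceil x\rceil\le x^{2\beta}/\beta$ for $x>0$. So its entropy
integral up to $w$ is at most $C_\beta\sqrt kM^\beta w^{1-\beta}$, with $C_\beta\ge1$
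depending only on $\beta$. The same holds with $\alpha$ in place of $\beta$. Put
$$ N:=\lfloor A_J^2/C_\beta^2\rfloor-1,\qquad \omega:=\frac{\sqrt N}{\sqrt n\lambda},\qquad
\pi:=\lambda^2\sqrt\omega,\qquad\theta:=\frac1{2-\pi}. $$
We have $\lambda,\mu\to0$ and $\sqrt n\lambda\to\infty$. By hypothesis, therefore,
$N\to\infty$ and $\omega\to\infty$. For large $n$, $\pi\le\lambda\sqrt{N/n}\to0$.

With probability $1-\pi$, let $(X_1,Z_1)=(0,0)$. Otherwise let $Z_1$ be uniform on
$\{1,\ldots,N\}$ and, independently, let $X_1$ equal $-1$, $0$, $1$ with probabilities
$\theta/2$, $1-\theta$, $\theta/2$. Let ${\cal F}$ consist of the functions $f(x)=ax$,
$a\in\R$, with $I(f):=C_\alpha^{1/\alpha}|a|$. Let ${\cal G}$ consist of all functions on
$\{0,\ldots,N\}$, with $J(g):=\|g\|_\infty$. Finally take
$$ f^0(x):=x,\qquad g^0(z):=2\cdot1\{z=0\},\qquad\epsilon_i:=0 . $$
Condition \ref{entropy.condition} follows from the bound for cubes. Every $f\in{\cal F}$ is
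centred and has $f_{\rm P}=0$, and Conditions \ref{supnorm.condition},
\ref{noise.condition} and \ref{Gamma.condition} hold with $B=K_\epsilon=\Gamma=1$. Summing
$p^2/(p_1p_2)$ over the support gives
$$ \gamma^2=\frac{1-\pi+\pi(1-\theta)^2}{1-\theta\pi}+\theta-1
=\frac{\theta(1-\pi)}{1-\theta\pi}=\frac12 . $$

{\it The estimator.} A minimizer exists, as the criterion is continuous and coercive on a
finite-dimensional space. Write $\hat f(x)=\hat ax$. The value of the criterion at
$(f^0,g^0)$ tends to zero. A fraction of the observations tending to one in probability
has $(X_i,Z_i,Y_i)=(0,0,2)$. Hence $\hat g(0)\ge1$ with probability tending to one.

On this event define $\tilde g(0):=\hat g(0)$. For $j\ge1$, let $\tilde g(j):=X_i$ if $i$ is
the only index with $Z_i=j$, and let $\tilde g(j):=0$ in all other cases. Then
$J(\tilde g)\le J(\hat g)$, and the pairs $(0,\tilde g)$ and $(\hat f,\hat g)$ have the same
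residuals where $Z_i=0$. Let $W$ be the number of observations that share a non-zero value
of $Z$ with another observation. The residuals of $(0,\tilde g)$ are at most $1$ in absolute
value at these, and are zero at all other observations with $Z_i\ne0$. Comparing the
criterion at the two pairs gives
$$ \lambda^2\hat a^2\le\lambda^2I^2(\hat f)\le W/n . $$
Now $\EE W\le n^2\pi^2/N=n\lambda^2/\omega$, so $\hat a\to0$ in probability. It follows that
$$ \|\hat f-f^0\|^2/\lambda^2=(1-\hat a)^2\,\theta\sqrt\omega\to\infty $$
in probability. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem[Dirksen(2015)]{dirksen}
S.~Dirksen. Tail bounds via generic chaining.
{\it Electronic Journal of Probability}, 20, 2015. arXiv:1309.3522.

\bibitem[Gu\'edon et~al.(2007)]{guedon}
O.~Gu\'edon, S.~Mendelson, A.~Pajor and N.~Tomczak-Jaegermann. Subspaces and orthogonal
decompositions generated by bounded orthogonal systems. {\it Positivity}, 11:269--283, 2007.

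\bibitem[Hjort and Pollard(1993)]{hjort}
N.~L.~Hjort and D.~Pollard. Asymptotics for minimisers of convex processes.
Technical report, 1993.

\bibitem[Radchenko(2008)]{radchenko}
P.~Radchenko. Mixed-rates asymptotics. {\it Annals of Statistics}, 36:287--309, 2008.
arXiv:0803.1942.

\bibitem[Rudelson(1999)]{rudelson}
M.~Rudelson. Random vectors in the isotropic position.
{\it Journal of Functional Analysis}, 164:60--72, 1999.

\bibitem[Stone(1985)]{stone}
C.~J.~Stone. Additive regression and other nonparametric models.
{\it Annals of Statistics}, 13:689--705, 1985.

\bibitem[van de Geer(2014)]{vdG14}
S.~van de Geer. On the uniform convergence of empirical norms and inner products, with
application to causal inference. {\it Electronic Journal of Statistics}, 8:543--574, 2014.
arXiv:1310.5523.

\bibitem[van de Geer and Muro(2014)]{vdGM}
S.~van de Geer and A.~Muro. The additive model with different smoothness for the
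components. arXiv:1405.6584, May 2014.

\bibitem[van der Vaart and Wellner(1996)]{vdVW}
A.~W.~van der Vaart and J.~A.~Wellner. {\it Weak Convergence and Empirical Processes}.
Springer, 1996.

\bibitem[Vershynin(2018)]{vershynin}
R.~Vershynin. {\it High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Wahl(2014)]{wahl}
M.~Wahl. A theory of nonparametric regression in the presence of complex nuisance
components. arXiv:1403.1088, 2014.

\bibitem[Yu et~al.(2016)]{yu}
Z.~Yu, M.~Levine and G.~Cheng. Minimax optimal estimation in partially linear additive
models under high dimension. arXiv:1612.05906, 2016.

\end{thebibliography}

\end{document}
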